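\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.\/}}{$\Box$\vskip 0.08in}
\newenvironment{remark}{\noindent{\it Remark.\/}}{\vskip 0.08in}
\newenvironment{example}{\noindent{\it Example.\/}}{\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mco}[1]{\overline{\mathcal{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cone}{Cone}
\begin{document}
\begin{center}
{\LARGE An Euler circuit model for Khovanov homology}\\[0.2in]
Claude. Autonomous unpublished manuscript\\[0.2in]
\end{center}
\begin{abstract}
\noindent We replace the spanning trees in Wehrli's model for Khovanov homology by a smaller set of Euler circuits. We also show that the dimension of the rational Khovanov homology of a knot is at most the number of these circuits plus one. This halves the spanning tree bound and is exact for alternating diagrams.
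\end{abstract}

\section*{Introduction}

In \cite{we}, S.~Wehrli lifted Thistlethwaite's expansion of the Kauffman bracket \cite{th} to Khovanov homology. He showed that the Khovanov complex of a connected diagram $D$ is chain equivalent to a complex of rank $2\tau(D)$, where $\tau(D)$ counts the spanning trees of the black graph. A.~Champanerkar and I.~Kofman \cite{ck} found this model independently. Later work has described the differential \cite{ro,tj,bcd} and extended the model to ribbon graphs \cite{cks}. These versions keep the number of generators, and with it the bound $\dim\mco H(D;\Q)\le 2\tau(D)$ on Khovanov homology.

We improve the model in two ways. The first concerns its generators. For every diagram of a non-split link, we construct a model on a set of $e(D)\le\tau(D)$ Euler circuits. For a suitable base point, the inequality is strict whenever $D$ is prime and not alternating. If $D$ has $n$ crossings and $b$ overpasses, one can arrange $e(D)\le(1+n/b)^{b-1}$. For the torus knots $T(3,3N+1)$ the new model has size $O(N^2)$, whereas all their diagrams have at least $2^N$ spanning trees.

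The second improvement concerns the differential. Both models are defined over Bar-Natan's ring $\Z[H]$, and we show that the powers $H^2,H^3,\dots$ can be removed. We do this over $\Z$ for spanning trees, but only over fields for Euler circuits. For a non-split link with $\ell$ components it follows that
\[
\dim\mco H(D;\Q)\;\le\; e(D)+2^{\ell-1}\;\le\;\tau(D)+2^{\ell-1}.
\]
The outer inequality holds for all connected diagrams, and it is an equality for the alternating ones.

Resolving a diagram while walking along it is an old idea; see the skein template algorithm of F.~Jaeger and L.~Kauffman \cite{ka}. A single overpass or underpass is used to save generators in \cite{bo}, and a similar saving for knot Floer homology occurs in \cite{os}. J.-M.~Droz and E.~Wagner \cite{dw} have a different small complex, generated by Bigelow's intersection points. Polynomial growth for a fixed number of bridges is implicit in such intersection models; see also \cite{ks} for torus links. Our model has this growth while never exceeding the spanning tree model.

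Section~\ref{s1} defines and counts the circuits, and Section~\ref{s2} constructs the model. In Section~\ref{s3} we compare it with the spanning tree model. In Section~\ref{s4} we linearize the differentials and deduce the inequality above.

\section{Euler circuit model for the Kauffman bracket}\label{s1}

Diagrams lie on $S^2$ and carry a base point $*$ inside an edge, together with a direction at $*$. We use the notation of \cite{we}. If $D'$ arises from $D$ by smoothing some crossings, $r(D,D')$ is the number of $1$-smoothings used. The Kauffman states with one circle form the set $\mc K_1(D)$, and $\tau(D)=\#\mc K_1(D)$. For connected $D$, these states correspond to the spanning trees of the black graph; the tree consists of the crossings at which the state joins the black regions. An oriented diagram has $n_+$ positive and $n_-$ negative crossings. The oriented smoothing is the $0$-smoothing at a positive crossing and the $1$-smoothing at a negative one.

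An {\it Euler circuit} of $D$ is a closed walk which leaves $*$ in the given direction and runs through every edge once. (A circle without crossings counts as an edge.) It visits each crossing twice, and it either goes straight both times or turns both times. We call it {\it admissible} if it obeys the following rule:
\begin{quote}
On the first visit to a crossing, go straight if you arrive on the lower strand, and turn left or right if you arrive on the upper strand.
\end{quote}
Let $\mc E(D)$ be the set of admissible circuits and $e(D):=\#\mc E(D)$. For $E\in\mc E(D)$, let $D_E$ be obtained by smoothing $D$ along the turns of $E$. This is a knot diagram in which every crossing is first met from below, so it represents the unknot.

Follow the link once around from $*$. The first crossing which we reach on its upper strand without having passed its lower strand is the {\it pivot} of $D$. If there is no pivot, an admissible circuit can never turn. Then $e(D)=1$ if $D$ is a knot diagram, and $e(D)=0$ otherwise. If there is a pivot, every admissible circuit goes straight up to the pivot and turns there. Writing $D_0$ and $D_1$ for the two smoothings of the pivot, we get
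\begin{equation}\label{rec}
\mc E(D)=\mc E(D_0)\sqcup\mc E(D_1).
\end{equation}

A non-empty sublink $Z$ {\it floats} if $*\notin Z$ and $Z$ is the upper strand wherever it crosses the remaining components. We call $D$ {\it anchored} if no sublink floats. Anchored diagrams are connected, and every diagram of a knot or of a non-split link is anchored.

\begin{lemma}\label{anch}
$\mc E(D)$ is non-empty if and only if $D$ is anchored.
\end{lemma}
\begin{proof}
We use induction on the number of crossings. If there is no pivot, the component of $*$ lies below all others, and both conditions say that $D$ is a knot diagram. So assume there is a pivot. A floating sublink of $D$ avoids the pivot and floats in both $D_0$ and $D_1$. By (\ref{rec}), it forces $\mc E(D)=\emptyset$.

Now let $D$ be anchored. Among the four ends at the pivot, let $a$ be the one on which we arrive, $a'$ the opposite one, and $c_\eps$ the one joined to $a'$ in $D_\eps$. Suppose $Z_\eps$ floats in $D_\eps$. It contains neither $a$ nor $c_{1-\eps}$, since these lie on the component of $*$. It does contain $a'$ and $c_\eps$, since otherwise it would float in $D$. If both $Z_0$ and $Z_1$ existed, the set of edges $Z_0\cap Z_1$ would have exactly one end at the pivot and an even number of ends at every other crossing. This is impossible, so $D_0$ or $D_1$ is anchored.
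\end{proof}

For anchored $D$, we define the bidegree $(i(E),j(E))$ of $E\in\mc E(D)$ recursively. If there is no pivot, it is $(n_-,2n_--n_+)$. If $E\in\mc E(D_\eps)$, it is the bidegree of $E$ in $D_\eps$ plus
\begin{equation}\label{shift}
\begin{cases}
(\eps,\eps)&\text{if $D_0$ and $D_1$ are both anchored,}\\
(0,-1)&\text{if only $D_1$ is anchored,}\\
(1,2)&\text{if only $D_0$ is anchored.}
\end{cases}
\end{equation}
The recursion ends at $D_E$, and each step adds $\eps$ to $2i-j$. Hence
\begin{equation}\label{diag}
2i(E)-j(E)=r(D,D_E)+n_+(D_E).
\end{equation}
Taking Euler characteristics in Theorem~\ref{model} below gives the expansion
\[
\langle D\rangle=(q+q^{-1})\sum_{E\in\mc E(D)}(-1)^{i(E)}q^{j(E)}.
\]

The number $e(D)$ can also be found without walking. A {\it bridge decomposition} cuts $D$ into $b$ overpasses and $b$ underpasses $\beta_0,\dots,\beta_{b-1}$. These are arcs, possibly without crossings, which alternate along every component. Overpasses use only upper strands, and underpasses only lower strands. We require that $\beta_0$ start at $*$ in the given direction.

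Let $k_s$ be the number of crossings on $\beta_s$. They divide $\beta_s$ into $k_s+1$ segments, each of which leads from an overpass to an overpass. Let $\Gamma$ be the graph whose vertices are the overpasses and whose edges of {\it color} $s$ are the segments of $\beta_s$, for $1\le s\le b-1$. A {\it rainbow tree} is a spanning tree of $\Gamma$ with one edge of each color.

\begin{theorem}\label{rainbow}
$e(D)$ equals the number of rainbow trees. In particular,
\[
e(D)\le(k_1+1)\cdots(k_{b-1}+1).
\]
\end{theorem}
\begin{proof}
We prove a slightly more general statement. We allow $\beta_0$ to be any arc from $*$ which meets each of its crossings first on the lower strand. The crossings on $\beta_0$ are then ignored, both in the conditions on the other arcs and in the definition of $\Gamma$. We use induction on $b$ plus the number of crossings of $D$. Let $\alpha$ be the overpass which follows $\beta_0$.

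Suppose that $\alpha$ has a crossing which is not ignored. The first such crossing is the pivot. It cuts $\alpha$ into an initial part $\alpha'$ and a remainder $\alpha''$, and it cuts some $\beta_s$ with $s\ge1$ into parts $\beta'$ and $\beta''$. In the smoothing which joins $\alpha'$ to $\beta'$, replace $\beta_0$, $\alpha$, $\beta_s$ by $\beta_0\cup\alpha'\cup\beta'$, $\alpha''$, $\beta''$. This is a decomposition of the allowed kind, and its graph is $\Gamma$ without the edges in $\beta'$. The other smoothing gives $\Gamma$ without the edges in $\beta''$. Each rainbow tree of $\Gamma$ lies in exactly one of these two graphs, so the claim follows from (\ref{rec}).

Suppose that all crossings on $\alpha$ are ignored. If $\alpha$ ends at $*$, then $D$ has no pivot and $\alpha$ is an isolated vertex. Both numbers are then $1$ if $b=1$, and $0$ if $b>1$. Otherwise $\alpha$ is followed by some $\beta_s$ with $s\ge 1$. The vertex $\alpha$ meets a single edge, which has color $s$ and belongs to every rainbow tree. Replace $\beta_0$ by $\beta_0\cup\alpha\cup\beta_s$. This deletes the vertex $\alpha$ and the color $s$, so it lowers $b$ and preserves the number of rainbow trees.
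\end{proof}

\section{Euler circuit model for Khovanov homology}\label{s2}

As in \cite{we}, $\mco C(D)$ and $\mco H(D)$ are the unnormalized Khovanov complex and its homology, and $[m]$ and $\{m\}$ raise the primary and the secondary degree by $m$. We work with the reduced Bar-Natan complex $C(D)$, which determines $\mco C(D)$.

Let $H$ have bidegree $(0,-2)$. Apply Khovanov's cube construction to the Frobenius algebra $\Z[H][X]/(X^2-HX)$, where $1$ and $X$ have secondary degrees $1$ and $-1$ and
\[
\Delta(1)=1\otimes X+X\otimes1-H\,1\otimes1,\qquad\Delta(X)=X\otimes X.
\]
A point $p$ on an edge gives a chain map $X_p$, multiplication by $X$ on the circle through $p$. Then $C(D)$ is the quotient by the image of $X_*$, shifted by $\{-1\}$. It is free over $\Z[H]$. We need the following facts \cite{bn,kh,na}.

\begin{itemize}
\item[(C1)] A circle has the complex $\Z[H]$. Up to graded chain equivalence, $C(D)[-n_-]\{n_+-2n_-\}$ is an invariant of the oriented link with base point.
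\item[(C2)] If $D_0$ and $D_1$ are the smoothings of any crossing, $C(D)$ is the mapping cone of the saddle map $w:C(D_0)\to C(D_1)\{1\}$. The differential of a cone is $d(v_0,v_1)=(dv_0,wv_0-dv_1)$.
\item[(C3)] $C(D)/H$ is the reduced Khovanov complex; we write $\widetilde{\mc H}(D)$ for its homology. Let $\mc A_t=\Z[Y]/(Y^2-t)$, with $H$ acting as $-2Y$. Then $C(D)\otimes_{\Z[H]}\mc A_t$ is $\mco C(D)$ for $t=0$ and Lee's complex \cite{le} for $t=1$.
\end{itemize}
To see the last statement, let $Y$ be the variable of the circle through $*$, and put $X=Y'-Y$ on a circle with variable $Y'$. Then $X^2=HX$, and $\Delta$ takes the form above.

The next lemma says that a pivot at which only one turn is possible behaves like a kink.

\begin{lemma}\label{forced}
Let $D$ be an anchored diagram with a pivot. If $D_0$ is not anchored, then $C(D)\simeq C(D_1)\{-1\}$. If $D_1$ is not anchored, then $C(D)\simeq C(D_0)[1]\{2\}$.
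\end{lemma}
\begin{proof}
Let $Z$ float in $D_{1-\eps}$, and let $W$ be the rest of $D_{1-\eps}$. By the proof of Lemma~\ref{anch}, one arc of the smoothing belongs to $Z$ and the other to $W$. Outside a small disk around the pivot, each of $D$, $D_0$, $D_1$ therefore consists of a two-ended tangle $Z^\circ$ lying above a two-ended tangle $W^\circ$.

Orient $D$. Each of these tangles has one incoming and one outgoing end, so $D_{1-\eps}$ is the oriented smoothing. Thus the pivot is positive if $\eps=1$ and negative if $\eps=0$. Orient $D_\eps$ by reversing all of $Z^\circ$. This changes the signs of exactly the crossings between $Z$ and $W$. These signs add up to the intersection number of two closed curve systems on $S^2$, which is zero. So $n_\pm(D_\eps)$ is $n_\pm(D)$ with the pivot left out.

In both $D$ and $D_\eps$, a horizontal sphere between $Z^\circ$ and $W^\circ$ meets the link in two points over the small disk. Hence $D$ represents a connected sum $W\#Z$, and $D_\eps$ represents the sum $W\#(-Z)$ along the same components. These links need not be isotopic. However, one has a diagram consisting of $W$ with a small copy of $Z^\circ$ inserted into an edge, and the other has the same diagram with this copy turned by $180^\circ$ in the plane. The two diagrams have the same $n_\pm$, and their cubes have the same circles, merges and splits. By (C1), the normalized complexes of $D$ and $D_\eps$ are chain equivalent. Removing the normalization gives the stated shifts.
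\end{proof}

\begin{theorem}\label{model}
Let $D$ be anchored. Then $C(D)$ is chain equivalent to a complex whose underlying module is
\begin{equation}\label{A}
A(D)=\bigoplus_{E\in\mc E(D)}\Z[H]\,[i(E)]\{j(E)\}.
\end{equation}
Consequently, $\mco C(D)$ is chain equivalent to a complex on $\bigoplus_E\mc A_0[i(E)]\{j(E)\}$. The same holds for Lee's complex, with $\mc A_1$ and a filtered equivalence.
\end{theorem}
\begin{proof}
We use induction on the number of crossings. If there is no pivot, $D$ represents the unknot and (C1) applies. If only one smoothing of the pivot is anchored, use Lemma~\ref{forced}. If both are anchored, transport $w$ to a chain map $f:A(D_0)\to A(D_1)\{1\}$; then $C(D)\simeq\Cone(f)$ by (C2). In each case the shifts are those of (\ref{shift}). The last assertions follow from (C3).
\end{proof}

\section{Support and rank of the model}\label{s3}

The spanning tree model for reduced homology has one generator for each $S\in\mc K_1(D)$, lying on the line $2i-j=r(D,S)$; see \cite[Section 2]{we} and \cite{ck}. A connected diagram is {\it prime} if no simple closed curve which meets it in two points of its edges has crossings on both sides.

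\begin{theorem}\label{compare}
Let $D$ be anchored. There is an injection $E\mapsto S_E$ from $\mc E(D)$ to $\mc K_1(D)$ with $r(D,S_E)=2i(E)-j(E)$. If $D$ is alternating, then $e(D)=\tau(D)$. If $D$ is prime and the link, followed from $*$, begins with two consecutive undercrossings, then $e(D)<\tau(D)$.
\end{theorem}
Every non-alternating diagram has such a base point, because it has as many edges with two lower ends as edges with two upper ends. The first statement says that the new model is at most as large as the old one on each line of slope $2$. So it also yields Lee's theorem on the support for alternating knots, by the argument of \cite[Section 3]{we}.

\medskip
\begin{proof}
The unknot diagram $D_E$ has reduced homology $\Z$ on the line $2i-j=n_+(D_E)$. By the spanning tree model, there is $S_E\in\mc K_1(D_E)$ with $r(D_E,S_E)=n_+(D_E)$. Now (\ref{diag}) gives the formula for $r(D,S_E)$. If $E\ne E'$, then by (\ref{rec}) some crossing is smoothed in opposite ways in $D_E$ and $D_{E'}$. The sets $\mc K_1(D_E)$ are therefore disjoint, and the map is injective.

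By Theorem~\ref{model}, $e(D)$ is at least the determinant of the link. For a connected alternating diagram the determinant is $\tau(D)$, so $e(D)=\tau(D)$.

Finally, let $x$ and $y$ be the two initial undercrossings. They are distinct, since a closed curve on $S^2$ cannot cross the rest of a diagram exactly once. Both remain crossings in every $D_E$. As $D$ is prime, its black graph is non-separable, so some cycle contains the edges $x$ and $y$. Delete $x$ from this cycle and extend the rest to a spanning tree. Exchanging $y$ for $x$ gives a second spanning tree. The two corresponding states differ only at $x$ and $y$, so if one of them lies in $\mc K_1(D_E)$, both do. Hence they are not both in the image of the injection.
\end{proof}

Consider the closure of the $q$-strand braid $(\sigma_1\cdots\sigma_{q-1})^p$, drawn so that in each factor one strand passes under all the others. This diagram of a torus link $T(p,q)$ has a bridge decomposition with $b=p$ and all $k_s=q-1$. We call it $D_{p,q}$.

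\begin{theorem}\label{bridge}
Let $D$ be an anchored diagram with a bridge decomposition. For every field $\F$,
\[
\dim\widetilde{\mc H}(D;\F)\le e(D)\le(k_1+1)\cdots(k_{b-1}+1).
\]
For all $k_1,\dots,k_{b-1}\ge0$, there is a diagram for which both inequalities are equalities. If $D$ has $n$ crossings and $\beta_0$ is a longest underpass, the product is at most $(1+n/b)^{b-1}$.
\end{theorem}
\begin{proof}
The inequalities follow from Theorems~\ref{model} and~\ref{rainbow}. The last statement is the inequality of arithmetic and geometric means, since $k_1+\dots+k_{b-1}\le n(b-1)/b$.

Two diagrams with bridge decompositions can be summed at their base points, joining overpass to overpass and $\beta_0$ to $\beta_0$. We move $*$ to an end of the merged $\beta_0$; the other underpasses are unchanged. Sum the diagrams $D_{2,k_s+1}$ in this way. The resulting link has determinant $\prod_s(k_s+1)$. So it is non-split, and its reduced homology has at least this dimension.
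\end{proof}

The gain over the spanning tree model cannot be made up by choosing a better diagram.

\begin{corollary}
For $N\ge 1$, the knot $T(3,3N+1)$ has a diagram with $e(D)\le(3N+1)^2$, while each of its diagrams has $\tau(D)\ge2^N$.
\end{corollary}
\begin{proof}
For the first claim, take $D_{3,3N+1}$. By \cite[Section 3]{tu}, the rational Khovanov homology of this knot occupies $N+2$ lines of slope $2$. For any diagram $D$, these are among the lines $2i-j=r(D,S)\pm1$. So there are two states in $\mc K_1(D)$ whose values of $r$ differ by at least $2N$. Their trees $T$ and $T'$ satisfy $\#(T\setminus T')\ge N$. For each $U\subset T\setminus T'$, extend the forest $(T\cap T')\cup U$ to a spanning tree by edges of $T'$. The resulting trees are distinct.
\end{proof}

\begin{remark}
Fix a knot projection with $n$ double points. It has at most $3^n$ Euler circuits, and each of them is admissible for exactly one of the $2^n$ diagrams over the projection. Hence the mean of $e(D)$, and therefore of $\dim\widetilde{\mc H}(D;\F)$, is at most $(3/2)^n$. In contrast, $\tau(D)$ is the same for all these diagrams, and it exceeds $1.79^n$ for large weaving projections \cite{ckp}.
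\end{remark}

\begin{remark}
Diagrams which are not anchored reduce to anchored ones. Call two components equivalent if each is joined to the other by a chain of components in which each member passes under the next. The classes $D^1,\dots,D^m$ are anchored for any base points, and the link is their split union. By tensoring, $\mco C(D)$ has a model of rank $2^m\prod_s e(D^s)$.

For connected $D$, this rank is at most $2\tau(D)$. Indeed, add the classes one at a time, keeping the union connected. It suffices to see that $\tau(D'\cup D'')\ge2\tau(D')\tau(D'')$ when two connected diagrams $D'$ and $D''$ cross. A pair of one-circle states of $D'$ and $D''$ forms a diagram of two crossing circles. Both smoothings of any of its crossings are connected, so it has at least two one-circle states.
\end{remark}

\section{Linear models and Lee's differential}\label{s4}

Let $\Bbbk$ be $\Z$ or a field. We consider complexes $V\otimes\Bbbk[H]$, denoted simply by $V$, where $V$ is a finitely generated free bigraded $\Bbbk$-module. In each of our models, all secondary degrees have the same parity. This follows from Theorem~\ref{compare}, because changing one smoothing changes the number of circles by one, so that the parity of $r(D,S)$ is constant on $\mc K_1(D)$.

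A $\Bbbk[H]$-linear map which preserves the secondary degree has the form $\sum_{m\ge0}H^mf_m$, where $f_m$ raises the secondary degree of $V$ by $2m$. We call a complex {\it linear} if its differential is
\[
d=d_0+Hd_1.
\]
The cube complex is linear, but cancelling generators can create higher powers of $H$.

It is convenient to set $H=1$ and to allow all $\Bbbk$-linear maps $f=\sum_{m\in\Z}f_m$. We write $f\ge a$ if $f_m=0$ for $m<a$, and $f\le a$ if $f_m=0$ for $m>a$. The maps over $\Bbbk[H]$ are exactly those with $f\ge0$, and linearity means $0\le d\le1$. For a homotopy $\kappa$, put $\Psi_\kappa(v_0,v_1):=(v_0,v_1+\kappa v_0)$. If $f-g=d\kappa+\kappa d$, then $\Psi_\kappa$ is an isomorphism from $\Cone(g)$ to $\Cone(f)$.

\begin{lemma}\label{lin}
Let $f,g:V_0\to V_1$ be chain maps between linear complexes, with $f\ge0$, $g\le1$ and $f-g=d\kappa+\kappa d$. Write $\kappa=\kappa_++\kappa_-$ with $\kappa_+\ge0$ and $\kappa_-\le-1$. Then there is a chain map $f'$ such that $\Cone(f')$ is linear and $\Psi_\kappa$ factors as
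\[
\Cone(g)\xrightarrow{\ \Psi_{\kappa_-}\ }\Cone(f')\xrightarrow{\ \Psi_{\kappa_+}\ }\Cone(f).
\]
The second map is an isomorphism over $\Bbbk[H]$. The first map and its inverse are $\le0$.
\end{lemma}
\begin{proof}
Put $f':=f-(d\kappa_++\kappa_+d)=g+(d\kappa_-+\kappa_-d)$. The first expression is $\ge0$ and the second is $\le1$. The rest is immediate.
\end{proof}

To apply the lemma we need control of the saddle map $w$. We compose it with the reverse saddle $w'$, a device used to study torsion in \cite{al}. Let $p$ and $p'$ lie on opposite ends of a crossing. The formulas for $\Delta$ show that $w'w$ and $ww'$ are both given by $X_p+X_{p'}-H$, and that $X_pw=X_{p'}w$. Hence $ww'w=(2X_p-H)w$. Moreover, $(v_0,v_1)\mapsto(w'v_1,0)$ is a homotopy between $X_p+X_{p'}$ and $H$ on $C(D)$. Since $X_*=0$, it follows that $X_p$ is homotopic to $0$ or to $H$ for every $p$ on the component of $*$, in any diagram. At a pivot, the end on which we arrive lies on the component of $*$ in $D_1$. Therefore the saddle at a pivot satisfies
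\begin{equation}\label{www}
ww'w\simeq\pm Hw.
\end{equation}

\begin{theorem}\label{field}
Let $D$ be anchored and let $\F$ be a field. Then $C(D)\otimes\F$ is chain equivalent to a linear complex on the module $A(D)\otimes\F$ of (\ref{A}).
\end{theorem}
\begin{proof}
We repeat the induction of Theorem~\ref{model}. Only the case of two anchored smoothings needs an argument. Let $V_0$ and $V_1$ be linear models for $C(D_0)$ and $C(D_1)\{1\}$ over $\F[H]$.

A linear complex is a double complex with differentials $d_0$ and $d_1$. A bounded double complex over a field is a direct sum of squares and zigzags \cite{st}. Squares and zigzags of even dimension are acyclic at $H=1$. A zigzag of odd dimension has one-dimensional $d_0$-homology, so it is chain equivalent over $\F[H]$ to one copy of $\F[H]$ in the bidegree of that homology. Erasing its $d_1$-arrows changes neither its generators nor its equivalence class. We may thus assume $V_\eps=P_\eps\oplus Q_\eps$, where $P_\eps$ has zero differential and $Q_\eps$ is linear and acyclic at $H=1$. Let $\iota_\eps$ and $\pi_\eps$ be the inclusion of $P_\eps$ and the projection onto it.

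Transport $w$ to $f:V_0\to V_1$. Then $u:=\pi_1f\iota_0$ is the map induced by $w$ on homology modulo $\F[H]$-torsion. By homogeneous changes of basis of the free modules $P_\eps\otimes\F[H]$, we bring $u$ into Smith normal form. This does not affect the differentials. By (\ref{www}), there is a matrix $u'$ over $\F[H]$ with $uu'u=\pm Hu$. So every non-zero diagonal entry of $u$ divides $H$, and $g:=\iota_1u\pi_0$ satisfies $g\le1$. At $H=1$, the maps $f$ and $g$ agree on homology and are therefore homotopic. Now apply Lemma~\ref{lin}.
\end{proof}

For spanning trees we can work over $\Z$. Let $D$ be connected, with numbered crossings. The generators of the model in \cite{we} arise as follows. A crossing is {\it splitting} if one of its smoothings disconnects $D$. If all crossings are splitting, $D$ represents the unknot and there is one generator, of bidegree $(n_-,2n_--n_+)$. Otherwise, let $D_0$ and $D_1$ now denote the smoothings of the first crossing which is not splitting. The generators of $D$ are those of $D_0$ together with those of $D_1$ shifted by $(1,1)$.

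\begin{theorem}\label{integral}
Let $D$ be connected. Then $C(D)$ is chain equivalent over $\Z[H]$ to a linear complex on these $\tau(D)$ generators.
\end{theorem}
By (C3), the spanning tree models for Khovanov's and Lee's complexes can thus both be given the differential $d_0\otimes1-2d_1\otimes Y$, with the same integer matrices $d_0$ and $d_1$. In particular, Lee's deformation term is homogeneous of bidegree $(1,4)$, as it is on the cube.

The proof uses Lee's generators. Let $O(D)$ be the set of orientations which agree with the direction at $*$. At $H=1$, the elements $X$ and $1-X$ are orthogonal idempotents, and $\Delta$ sends each of them to plus or minus its tensor square. Fix a chessboard coloring of $D$. For $o\in O(D)$, label a Seifert circle by $1-X$ if it has the same color on its left as the circle through $*$, and by $X$ otherwise. This gives a cycle $s_o$ of primary degree $n_-(D,o)$. The classes $[s_o]$ form a $\Z$-basis of the homology at $H=1$. This is Lee's theorem \cite{le}; the coloring argument at the end of \cite{we} proves it over $\Z$ for these idempotents.

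We compare orientations of $D$, $D_0$ and $D_1$ through the directions of the edges of $D$. Then $O(D)$ is the symmetric difference of $O(D_0)$ and $O(D_1)$. For $o\in O(D_0)$, the two arcs of the smoothing have equal labels exactly when they are antiparallel, that is, when $o\in O(D_1)$. Hence
\begin{equation}\label{wso}
ws_o=\pm s_o\ \text{ if }o\in O(D_1),\qquad ws_o=0\ \text{ otherwise.}
\end{equation}
Choosing the oriented smoothing at every step of the recursion leads from $o\in O(D)$ to one of the generators. Let $\nu(D,o)$ be its secondary degree. (A tree attached to an orientation is also used in \cite{bcd}.)

\begin{lemma}\label{nu}
If $o\in O(D_0)\cap O(D_1)$, then $\nu(D_1,o)=\nu(D_0,o)\pm1$.
\end{lemma}
\begin{proof}
For a connected oriented diagram $D$, consider the Seifert graph, whose vertices are the Seifert circles and whose edges are the crossings. Let $T$ be the set of edges whose ends are not joined by a path of edges with higher numbers. We claim that $T$ is a spanning tree and that
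\begin{equation}\label{nuf}
\nu(D,o)=n_-(D,o)-\sum_{x\in T}\operatorname{sign}(x).
\end{equation}
A smoothing which disconnects is necessarily oriented, so the splitting crossings are the cut edges of the graph. If all edges are cut edges, the claim is clear. Otherwise the first edge $x$ which is not a cut edge has the lowest number on some cycle. So $x\notin T$, and deleting $x$ does not change $T$. Smoothing $x$ in the oriented way lowers both sides of (\ref{nuf}) by $1$ if $x$ is negative, and changes neither side if $x$ is positive. The claim follows by induction.

The Seifert states of $(D_0,o)$ and $(D_1,o)$ differ by one saddle. Hence one Seifert graph arises from the other by identifying two vertices, with the same signs on the edges. The identification only creates paths, so the tree of the quotient is contained in the tree of the other graph. It has one edge fewer. Now use (\ref{nuf}).
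\end{proof}

\noindent{\it Proof of Theorem~\ref{integral}.}
Let $P$ be the free abelian group on $O(D)$, with zero differential and with $o$ in bidegree $(n_-(D,o),\nu(D,o))$. By induction on the number of crossings, we construct
\begin{itemize}
\item a linear complex $V$ on the given generators and a chain equivalence $\varphi:V\to C(D)$ over $\Z[H]$;
\item chain maps $\iota:P\to V$ and $\pi:V\to P$ at $H=1$, with $\iota\le0$, $\pi\le0$, $\pi\iota=\mathrm{id}$ and $[\varphi\iota(o)]=[s_o]$ for all $o$.
\end{itemize}
If all crossings are splitting, we take $V=P=\Z$, obtain $\varphi$ from (C1) and adjust its sign.

Otherwise, take such data for $D_0$ and $D_1$, absorbing the shift $\{1\}$ into the latter. Choose $f:V_0\to V_1$ with $\varphi_1f\simeq w\varphi_0$ over $\Z[H]$. There is a chain equivalence $\Phi:\Cone(f)\to C(D)$ which is triangular with diagonal entries $\varphi_0$ and $\varphi_1$. Let $u:P_0\to P_1$ be the map $o\mapsto\pm o$ or $0$ given by (\ref{wso}). By Lemma~\ref{nu}, $u$ raises secondary degrees by $0$ or $2$, so $g:=\iota_1u\pi_0$ satisfies $g\le1$. At $H=1$, the maps $f$ and $g$ agree on homology. Since $V_0$ and $V_1$ are bounded free complexes with free homology, $f-g=d\kappa+\kappa d$ for some $\kappa$.

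The bigraded complex $P$ is the direct summand of $\Cone(u)$ spanned by the orientations outside $O(D_0)\cap O(D_1)$. As $g\iota_0=\iota_1u$ and $\pi_1g=u\pi_0$, the maps $\iota_0\oplus\iota_1$ and $\pi_0\oplus\pi_1$ induce chain maps $\iota':P\to\Cone(g)$ and $\pi':\Cone(g)\to P$. Both are $\le0$, and $\pi'\iota'=\mathrm{id}$.

We next arrange that $[\Phi\Psi_\kappa\iota'(o)]=[s_o]$ for all $o\in O(D)$. For $o\in O(D_1)$ this already holds. For $o\in O(D_0)$, the two classes have the same image in the homology of $C(D_0)$. So their difference is the class of $(0,\varphi_1\iota_1\lambda(o))$ for some $\lambda(o)\in P_1$. Extend $\lambda$ by zero to the other basis elements of $P_0$. Then $\kappa-\iota_1\lambda\pi_0$ is again a homotopy between $f$ and $g$, and using it in place of $\kappa$ removes the difference.

Finally, apply Lemma~\ref{lin} and put
\[
V:=\Cone(f'),\qquad\varphi:=\Phi\Psi_{\kappa_+},\qquad\iota:=\Psi_{\kappa_-}\iota',\qquad\pi:=\pi'\Psi_{\kappa_-}^{-1}.
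\]
These data have all the required properties. $\Box$\vskip 0.08in

\begin{theorem}\label{bound}
Let $D$ be connected and let $\F$ be a field. Let $v_i$ be the number of generators of primary degree $i$ in the spanning tree model or, if $D$ is anchored, in the Euler circuit model. Let $\omega_i$ be the number of $o\in O(D)$ with $n_-(D,o)=i$, and let $t_i$ be the $\F$-dimension of the $\F[H]$-torsion in the $i$-th homology of $C(D)\otimes\F$. Then
\[
\omega_i+t_i+t_{i+1}\le v_i.
\]
If $\operatorname{char}\F\ne2$, then $\dim\mco H(D;\F)^{i,*}\le v_i+\omega_i$.
\end{theorem}
\begin{proof}
By Theorem~\ref{integral} or~\ref{field}, we may take the model to be linear over $\F[H]$. Let $\rho_i$ be the rank of the differential from degree $i-1$ to degree $i$. The $i$-th homology has rank $\omega_i$, so $v_i=\omega_i+\rho_i+\rho_{i+1}$. The number $t_i$ is the degree of the greatest common divisor of the $\rho_i\times\rho_i$ minors of this differential. Its entries have degree at most $1$ in $H$, so $t_i\le\rho_i$. This proves the first inequality.

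The complex is a direct sum of shifted copies of $\F[H]$ and of complexes $\F[H]\xrightarrow{H^m}\F[H]$. If $\operatorname{char}\F\ne2$, then by (C3) we obtain $\mco H(D;\F)$ by reducing modulo $H^2$. A summand of the first kind contributes $2$ to the dimension. A summand of the second kind in degrees $i-1$ and $i$ contributes $m$ to $t_i$, and it contributes $\min(m,2)$ to the dimension in each of these two degrees. Hence $\dim\mco H(D;\F)^{i,*}\le2\omega_i+t_i+t_{i+1}\le v_i+\omega_i$.
\end{proof}

\begin{corollary}\label{main}
Let $D$ be a connected diagram of a link with $\ell$ components, and let $\operatorname{char}\F\ne2$. Then
\begin{equation}\label{final}
\dim\mco H(D;\F)\le\tau(D)+2^{\ell-1}.
\end{equation}
Equality holds if $D$ is alternating, and it fails for every other prime diagram of a non-split link. If $D$ is anchored, (\ref{final}) remains true with $e(D)$ in place of $\tau(D)$.
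\end{corollary}
\begin{proof}
Both inequalities follow by summing over $i$. If $D$ is alternating, all spanning tree generators lie on one line of slope $2$ \cite[Section 3]{we}, so $d=Hd_1$. Then every two-term summand has $m=1$, and the dimension is $2\cdot2^{\ell-1}+(\tau(D)-2^{\ell-1})$. In the remaining prime case, choose the base point so that $e(D)<\tau(D)$, using Theorem~\ref{compare}.
\end{proof}

The hypothesis on $\F$ is needed. In characteristic $2$, the variable $H=-2Y$ acts as zero, and alternating diagrams attain Wehrli's bound $2\tau(D)$.

\medskip
\begin{example}
For $D_{3,3}$, the graph $\Gamma$ is a triangle in which every side occurs once in each of the two colors, so $e(D_{3,3})=6$. The black graph is $K_4$, so $\tau(D_{3,3})=16$. The spanning tree bound on $\dim\mco H(D_{3,3};\Q)$ is $32$. Corollary~\ref{main} gives $6+4=10$, which is the true value \cite{tu}.
\end{example}

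\begin{remark}
Corollary~\ref{main} also limits what any choice of diagram can achieve. The knot $T(3,4)$ has rational Khovanov homology of dimension $8$ and reduced homology of dimension $5$. All its diagrams therefore have $e(D)\ge7$, and none gives a model as small as the reduced homology. We do not know whether Theorem~\ref{field} holds over $\Z$, since we have no analogue of Lemma~\ref{nu} for Euler circuits.
\end{remark}

\begin{thebibliography}{000000}
\bibitem[Al]{al} A. Alishahi, {\it Unknotting number and Khovanov homology}, Pacific J. Math. 301, 2019.
\bibitem[BCD]{bcd} A. Banerjee, A. Chakraborty, S. K. Das, {\it A spanning tree model for Khovanov homology, Rasmussen's s-invariant and exotic discs in the 4-ball}, arXiv:2504.02625.
\bibitem[BN]{bn} D. Bar-Natan, {\it Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9, 2005.
\bibitem[Bo]{bo} D. Boozer, {\it Khovanov homology via 1-tangle diagrams in the annulus}, preprint, 2021.
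\bibitem[CK]{ck} A. Champanerkar, I. Kofman, {\it Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. 137, 2009, arXiv:math/0607510.
\bibitem[CKP]{ckp} A. Champanerkar, I. Kofman, J. Purcell, {\it Geometrically and diagrammatically maximal knots}, J. London Math. Soc. 94, 2016.
\bibitem[CKS]{cks} A. Champanerkar, I. Kofman, N. Stoltzfus, {\it Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol. 7, 2007.
\bibitem[DW]{dw} J.-M. Droz, E. Wagner, {\it Grid diagrams and Khovanov homology}, Algebr. Geom. Topol. 9, 2009, arXiv:0902.3370.
\bibitem[Ja]{tj} T. C. Jaeger, {\it A remark on Roberts' totally twisted Khovanov homology}, arXiv:1109.1805.
\bibitem[Ka]{ka} L. H. Kauffman, {\it State models for link polynomials}, Enseign. Math. 36, 1990.
\bibitem[KS]{ks} T. Kelom\"aki, D. Sch\"utz, {\it On computational complexity of Khovanov homology}, arXiv:2601.02119.
\bibitem[Kh]{kh} M. Khovanov, {\it Link homology and Frobenius extensions}, Fund. Math. 190, 2006.
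\bibitem[Lee]{le} E. S. Lee, {\it An endomorphism of the Khovanov invariant}, Adv. Math. 197, 2005, arXiv:math/0210213.
\bibitem[Na]{na} G. Naot, {\it The universal Khovanov link homology theory}, Algebr. Geom. Topol. 6, 2006, arXiv:math/0603347.
\bibitem[OSz]{os} P. Ozsv\'ath, Z. Szab\'o, {\it Knot Floer homology, genus bounds, and mutation}, arXiv:math/0303225.
\bibitem[Ro]{ro} L. Roberts, {\it Totally twisted Khovanov homology}, Geom. Topol. 19, 2015, arXiv:1109.0508.
\bibitem[St]{st} J. Stelzig, {\it On the structure of double complexes}, J. London Math. Soc. 104, 2021.
\bibitem[Th]{th} M. B. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial}, Topology 26, 1987.
\bibitem[Tu]{tu} P. Turner, {\it A spectral sequence for Khovanov homology with an application to $(3,q)$-torus links}, Algebr. Geom. Topol. 8, 2008, arXiv:math/0606369.
\bibitem[We]{we} S. Wehrli, {\it A spanning tree model for Khovanov homology}, arXiv:math/0409328, 2004.
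\end{thebibliography}
\end{document}
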